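\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{stel1}{Theorem I}
\newtheorem*{stel2}{Theorem II}
\newtheorem*{stel3}{Theorem III}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\mc}{\mathcal}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ovl}{\overline}
\newcommand{\ls}{(\!(s)\!)}
\newcommand{\ps}{[\![s]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\leq}{\leqslant}
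\renewcommand{\geq}{\geqslant}

\title[Three unknowns over function fields]{Hilbert's 10th Problem in three unknowns over function fields in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every function field in one variable over a Laurent series field $k\ls$ of characteristic $0$ has a finite extension $F$ over which Hilbert's 10th Problem has a negative answer already in three unknowns. In geometric terms, the existence of an $F$-rational point on a smooth projective surface is undecidable, even for conic bundles over one fixed elliptic curve. Every computably enumerable set of integers is the set of parameters for which some equation in three unknowns is solvable in $F$. For algebraically closed $k$ we prove that this is optimal: two unknowns yield only finite and cofinite sets.

\medskip\noindent
{\sc Classification (MSC 2020):} 12L05, 11U05, 14G05, 11E81.
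\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $0$ and $m\in\nat$. We say that a set $D\subseteq\zz$ is \emph{represented over $F$ with $m$ unknowns} if there is a polynomial $\Phi\in F[T,X_1,\dots,X_m]$ such that
$$D=\{t\in\zz\mid \exists x\in F^m:\Phi(t,x)=0\}\,.$$
If an undecidable set is represented in this way, then Hilbert's 10th Problem for $F$ has a negative answer for equations in $m$ unknowns, with coefficients in a fixed finitely generated subfield.

Since Matiyasevich \cite{Mat70} completed the negative solution of Hilbert's original problem, one has tried to find the number of unknowns at which undecidability begins. Over $\zz$, eleven unknowns suffice by \cite{Sun21}, and a reduction to five by Sun and Xie is reported in \cite{Sun26a}. Over $\qq$, the negative solution in the recent preprint \cite{OAI26} was refined to $27$ unknowns in \cite{Sun26a}. Three unknowns suffice to define certain special subsets of global fields \cite{Sun26b}, but the undecidability statement derived from this involves universal quantifiers as well. For a geometer, the question is in which dimension the existence of rational points on smooth projective varieties becomes undecidable. The restriction to smooth projective varieties is an additional difficulty, which for number fields was overcome in \cite{Poo09}.

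For function fields in one variable in characteristic $0$, negative answers go back to Denef \cite{Den78} for real base fields and to Kim and Roush \cite{KR95} for $p$-adic ones; see \cite{Mor05, Eis07} for the passage from rational to arbitrary function fields. Becher, Daans and Dittmann \cite{BDD} and Daans \cite{Daa25} extended them to large base fields, and in particular to Laurent series fields $k\ls$. These proofs combine an elliptic curve with an existential predicate for a valuation. Each use of the predicate introduces new unknowns, so the resulting varieties have large dimension, and they are not proper.

In this article we work over $k\ls$ and bring the number of unknowns down to three.

\begin{stel1}[Theorem \ref{T:three}]
Let $k$ be a field of characteristic $0$ and $F_1/k\ls$ a function field in one variable. There is a finite extension $F/F_1$ such that every computably enumerable subset of $\zz$ is represented over $F$ with three unknowns.
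\end{stel1}

The equations have degree at most $112$ in the unknowns. They define surfaces which are geometrically birational to the product of a line and an elliptic curve.

\begin{stel2}[Corollary \ref{C:surfaces}]
For $F$ as in Theorem~I, no algorithm decides whether a smooth projective surface, given over a suitable finitely generated subfield of $F$, has an $F$-rational point. This remains true for conic bundles over one fixed elliptic curve. Over $F_1$ itself, the existence of rational points is undecidable for smooth projective varieties of some fixed dimension.
\end{stel2}

We know of no earlier result in the literature that reaches surfaces over a function field, apart from the trivial undecidability which uncomputable coefficients can cause. Remark \ref{R:coefficients} shows that such coefficients play no role here. Our last result says that Theorem~I cannot be improved when $k$ is algebraically closed.

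\begin{stel3}[Theorem \ref{T:two}]
Let $k$ be an algebraically closed field of characteristic $0$ and $F/k\ls$ any function field in one variable. Every subset of $\zz$ which is represented over $F$ with two unknowns is finite or cofinite.
\end{stel3}

For the function fields over $\cc\ls$ given by Theorem~I, the least number of unknowns in this analogue of Matiyasevich's theorem is therefore exactly three.

Three limitations should be stated. We do not obtain three unknowns over $F_1$ itself, because we need an elliptic curve of very large rank. Theorem~III concerns one-parameter families, and does not provide an algorithm for all equations in two unknowns. Finally, the main open problem of the subject, Hilbert's 10th Problem for $\cc(u)$, is not settled here: we depend on the existence of conics without rational points.

The proof of Theorem~I does not define a valuation, nor the field of constants. All integer variables $n_1,\dots,n_r$ of a universal Diophantine system are stored in a single point $P=\sum_i n_iQ_i$ of an elliptic curve. We construct $F$ and a function $g$ on this curve such that, at finitely many chosen valuations with residue field $k(U)$, the residues of $g(P)$ are polynomials $U^2+2\lambda U+\mu$, where $\lambda$ and $\mu$ are prescribed affine-linear functions of the $n_i$. The local solvability of one conic then says that all these polynomials are squares, that is, $\mu=\lambda^2$. In this way the one conic checks all multiplications at once.

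The use of multiples of points on elliptic curves is Denef's idea \cite{Den78}. Our computation of the Mordell--Weil group is a variant of the monodromy argument of Moret-Bailly \cite{Mor05}. To pass from local to global solvability we use a local-global principle obtained by patching \cite{HHK09, CTPS12, Meh19}, whose relevance to Hilbert's 10th Problem was discovered in \cite{BDD}. Theorem~III rests on the theorem of Cadoret and Tamagawa \cite{CT13} on specialisation at points of bounded degree.

The article is organised as follows. Section \ref{S:squares} puts Diophantine equations into the normal form that we need. Section \ref{S:conics} contains the facts on conics. In Section \ref{S:MW} we determine the points of an elliptic curve over certain multiquadratic extensions. Theorems I and II are proved in Section \ref{S:three}, and Theorem~III in Section \ref{S:two}, which is independent of the other sections.

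\section{Diophantine equations and squares}\label{S:squares}

The following consequence of the Davis--Putnam--Robinson--Matiyasevich Theorem is standard. What matters for us is that the linear forms do not depend on the set to be represented.

\begin{lem}\label{L:system}
There exist positive integers $r,m$ and linear forms $L_j=\sum_{i=1}^r L_{ji}n_i$ and $M_j=\sum_{i=1}^r M_{ji}n_i$ over $\zz$, for $1\leq j\leq m$, with the following property. For every computably enumerable set $D\subseteq\zz$ there are $a_j,b_j\in\zz[T]$ such that an integer $t$ lies in $D$ if and only if the system
\begin{equation}\label{E:system}
\big(L_j(n)+a_j(t)\big)^2=M_j(n)+b_j(t)\qquad(1\leq j\leq m)
\end{equation}
has a solution $n\in\zz^r$, and such that $n=0$ is never a solution.
\end{lem}
\begin{proof}
Take a computably enumerable subset of $\zz^2$ whose fibres over the first coordinate include all computably enumerable subsets of $\zz$. By \cite{Mat70}, it is the projection to the coordinates $(n_1,n_2)$ of the set of integer zeros of a polynomial. We introduce a variable for each intermediate result in the evaluation of this polynomial and use $2xy=(x+y)^2-x^2-y^2$. This gives a system of affine-linear equations and equations of the form $n_i^2=n_l$. We add the equations $n_1-e=0$ and $n_2-t=0$, where $D$ is the fibre over $e$, and the equation $n_r-1=0$ in a new variable $n_r$. Finally, we write each affine-linear equation $\ell=0$ as $\ell^2=0$.
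\end{proof}

\section{Conics over valued function fields}\label{S:conics}

Let $k$ be a field of characteristic $0$ and $K=k\ls$. For a field extension $F/K$, we denote by $\mc W(F)$ the set of valuations $w$ on $F$, of arbitrary rank, which extend the $s$-adic valuation of $K$. We view $\zz$ as a subgroup of the value group of $w$ via $w(s)=1$, and we write $x\equiv y\bmod s^n$ for $w(x-y)\geq n$. The valuation ideal and the henselisation are denoted by $\mfm_w$ and $F_w$. Since the residue characteristic is $0$, the elements of $1+\mfm_w$ are squares in $F_w$.

\begin{thm}\label{T:LGP}
Let $F/K$ be a function field in one variable and $f,g\in F^\times$. If the equation $Y^2-fZ^2=g$ is solvable in $F_w$ for every $w\in\mc W(F)$, then it is solvable in $F$.
\end{thm}
\begin{proof}
Over any extension of $F$, solvability is equivalent to the isotropy of the quadratic form $\langle 1,-f,-g\rangle$. Hence this is a special case of \cite[Corollary 7.2]{BDD}, which is derived from \cite[Corollary 3.19]{Meh19}; see also \cite[Theorem 3.1]{CTPS12}.
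\end{proof}

\begin{lem}\label{L:norms}
The following hold.
\begin{enumerate}[$(a)$]
\item Let $F/K$ be a field extension, $w\in\mc W(F)$ and $g,h\in F$ with $g\equiv h^2-s\bmod s^2$. Then $Y^2-sZ^2=g$ is solvable in $F_w$.
\item Let $g$ be a unit of $k(U)\ps$. If $Y^2-sZ^2=g$ is solvable in $k(U)\ls$, then the residue of $g$ is a square in $k(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ If $s$ is a square in $F_w$, then $Y^2-sZ^2$ represents every element of $F_w$. Otherwise $h^2/s\notin 1+\mfm_w$, that is, $w(h^2-s)\leq 1$. Then $g\in(h^2-s)(1+\mfm_w)$, and the claim follows.

$(b)$ The valuation of a nonzero square is even, so the terms $Y^2$ and $sZ^2$ cannot have the same finite valuation. Hence $Y$ is a unit and $g\equiv Y^2\bmod s$.
\end{proof}

\section{Elliptic curves with prescribed points}\label{S:MW}

In this section, $K$ is any field of characteristic $0$, and $C$ is a smooth projective geometrically irreducible curve over $K$. For $a\in\zz$ we consider the elliptic curve
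$$E:\ y^2=p(x)\,,\qquad p(x)=x^3+(ax+1)^2\,.$$
The point $P_0=(0,1)$ has order $3$, since the line $y=ax+1$ meets $E$ only there.

\begin{lem}\label{L:chooseE}
One can choose $a\in\zz$ such that $E$ has no complex multiplication and every morphism $C_{\ovl K}\to E_{\ovl K}$ is constant.
\end{lem}
\begin{proof}
We have $j(E)=256a^3(a^3-6)^3/(4a^3-27)$, which has negative valuation at every prime $\ell\geq5$ dividing $4a^3-27$. Infinitely many primes arise in this way as $a$ varies. The finite set of primes at which the $j$-invariant is not integral depends only on the isogeny class over $\ovl K$, and it is empty in the case of complex multiplication. So we obtain infinitely many isogeny classes of curves without complex multiplication. Only finitely many of them occur as factors of the Jacobian of $C_{\ovl K}$.
\end{proof}

We fix such an $a$. We want to adjoin points of $E$ with given $x$-coordinates to $K(C)$ without creating any further points. We call a non-constant function $u\in K(C)$ \emph{simple} if the morphism $u:C\to\mathbb P^1$ has ramification index at most $2$ at every geometric point which is not a pole of $u$.

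\begin{prop}\label{P:MW}
Let $u\in K(C)$ be simple, and let $K_0\subseteq K$ be a subfield over which $C$ and $u$ are defined. Let $x_1,\dots,x_r\in K[u]$ be polynomials of even degree $d\geq4$ whose leading coefficients lie in $K_0$ and whose other $rd$ coefficients are algebraically independent over $K_0$. Let $F'=K(C)(y_1,\dots,y_r)$, where $y_i^2=p(x_i)$, and set $Q_i=(x_i,y_i)$. Then $F'/K$ is regular, $[F':K(C)]=2^r$, and
$$E(F')=E(K)+\zz Q_1+\dots+\zz Q_r\,.$$
\end{prop}
\begin{proof}
Let $\Omega\subseteq\ovl K$ be the algebraic closure of $K_0$. Let $\af\simeq\af^{rd}_\Omega$ be the space of $r$-tuples of polynomials of degree $d$ with the given leading coefficients. We identify its function field $L$ with the subfield of $\ovl K$ generated over $\Omega$ by the coefficients of the $x_i$.

For a geometric point of $\af$ and a finite value $\alpha$ of $u$, let $\nu(\alpha)$ denote the order of vanishing of the polynomial $\prod_ip(x_i)$ at $\alpha$. For fixed $\alpha$, the values at $\alpha$ of the $x_i$ and of their first two derivatives are part of a system of affine coordinates on $\af$. As $p$ is separable, the condition $\nu(\alpha)\geq e$ therefore has codimension $e$ for $e\leq3$. Letting $\alpha$ vary, we draw two conclusions.
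\begin{enumerate}[$(i)$]
\item At the generic point of $\af$, we have $\nu(\alpha)\leq1$ for all $\alpha$, and $\nu(\alpha)=0$ if $\alpha$ is a branch point of $u$.
\item At every point of $\af$ of codimension $1$, we have $\nu(\alpha)\leq2$ for all $\alpha$, and $\nu(\alpha)\leq1$ if $\alpha$ is a branch point of $u$.
\end{enumerate}
By $(i)$, the $p(x_i)$ are independent modulo squares in $\ovl K(C)$, which proves the first two assertions. Let $\Gamma$ be the smooth projective curve over $L$ with function field $L(C)(y_1,\dots,y_r)$, and let $J$ be its Jacobian. We proceed in three steps.

\smallskip\noindent
\emph{Step 1: We have $E(L(\Gamma))=E(\Omega)+\sum_i\zz Q_i$.}
Among the generators of $L(\Gamma)$, we may replace the constant coefficient of $x_i$ by $x_i$ itself. This shows that $L(\Gamma)$ is the function field of $C\times E^r\times\af^{r(d-1)}$ over $\Omega$, with $Q_i$ corresponding to the $i$-th projection to $E$. A rational map from this smooth variety to $E$ is a morphism, and it is constant along the affine space. By the rigidity lemma it is a sum of morphisms defined on the factors of $C\times E^r$. The claim follows from the choice of $E$.

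\smallskip\noindent
\emph{Step 2: The group $\Gal(\ovl L/L)$ acts trivially on $\Lambda=\Hom(J_{\ovl L},E_{\ovl L})$.}
The group $\Lambda$ is free of finite rank, and the action factors over a finite group. Since $\af$ is simply connected, by purity of the branch locus it suffices to show that the inertia groups at the points of codimension $1$ of $\af$ act trivially.

Let $\mc O$ be the local ring at such a point. The equations $y_i^2=p(x_i)$ define a finite flat cover of $C_{\mc O}$ away from the poles of $u$. Near the poles, the functions $u^{-3d}p(x_i)$ are units and $3d$ is even, so the cover extends there as an \'etale cover. We obtain a proper flat model of $\Gamma$ over $\mc O$. Let $q$ be a geometric point of the special fibre of $C_{\mc O}$ which is not a pole of $u$, with local parameter $\pi$. By $(ii)$ we have $\sum_i\ord_qp(x_i)\leq2$. If this sum is at most $1$, then the special fibre of our model is smooth above $q$. Otherwise it is formally given either by $y^2=\pi^2$ or by $y^2=y'^2=\pi$, so it has ordinary double points there.

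Hence $\Gamma$ has semistable reduction, and the inertia group acts unipotently on the Tate module of $J$; see \cite[Theorems 9.4/1 and 7.4/6]{BLR90}. It acts trivially on the Tate module of $E$, and thus unipotently on $\Lambda$. A unipotent automorphism of $\Lambda$ of finite order is trivial.

\smallskip\noindent
\emph{Step 3.}
As the leading coefficients of the $p(x_i)$ are squares in $\Omega$, the curve $\Gamma$ has an $L$-rational point $q_\infty$ above a pole of $u$. A point $P\in E(F')$ gives a morphism $\Gamma_{\ovl K}\to E_{\ovl K}$. The morphism $P-P(q_\infty)$ corresponds to an element of $\Hom(J_{\ovl K},E_{\ovl K})=\Lambda$, so it is defined over $L$, by Step~2. By Step~1 there are $n_i\in\zz$ such that $P-\sum_in_iQ_i$ lies in $E(\ovl K)\cap E(F')=E(K)$.
\end{proof}

We also need an approximate logarithm on $E$. Let $z=-x/y$ be the usual local parameter at the origin $O$, and set
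$$\theta=\tfrac13\,z\circ[6]\ \in\qq(E)\,.$$
This is an odd function of degree $108$. We write $\theta=y\rho(x)$ with $\rho\in\qq(x)$, and
$$\theta^2=p(x)\rho(x)^2=A(x)/B(x)$$
with coprime polynomials $A,B\in\qq[x]$ of degree at most $108$.

\begin{lem}\label{L:log}
Let $w$ be a valuation on a field $F'$ with residue characteristic $0$. For $1\leq i\leq r$, let $Q_i=(x_i,y_i)\in E(F')$ with $w(x_i)\geq\gamma>0$. Then there are $\eta_i\in\{\pm1\}$ with $w(y_i-\eta_i)\geq\gamma$. If $P=R+\sum_in_iQ_i$ with $n_i\in\zz$ and $2R=O$, then $\theta$ is regular at $P$ and
$$w\Big(\theta(P)-\sum_{i=1}^r\eta_in_ix_i\Big)\geq2\gamma\,.$$
\end{lem}
\begin{proof}
The first claim holds because $w(y_i^2-1)\geq\gamma$. Thus $Q_i$ reduces to $\eta_iP_0$, and $6Q_i$ lies in the kernel of reduction. The invariant differential $dx/2y$ agrees with $dz$ at $O$, so $d\theta$ agrees with $dx/y$ at $\pm P_0$. Hence $\theta-\eta_ix$ is divisible by $x^2$ in the local ring of $E$ at $\eta_iP_0$, which gives $w(\theta(Q_i)-\eta_ix_i)\geq2\gamma$.

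In the local ring of $E\times E$ at $(O,O)$, the function $z(P_1+P_2)-z(P_1)-z(P_2)$ lies in the square of the ideal generated by $z(P_1)$ and $z(P_2)$. Since $z$ is odd and $6P=\sum_in_i\cdot6Q_i$, the statement follows.
\end{proof}

\section{Equations in three unknowns}\label{S:three}

Let $K=k\ls$, where $k$ has characteristic $0$, and let $F_1/K$ be a function field in one variable. A finite extension of $K$ is again a Laurent series field over a field of characteristic $0$. As we are looking for a finite extension of $F_1$, we may therefore assume that $F_1=K(C)$ for a smooth projective geometrically irreducible curve $C$ with $C(K)\neq\emptyset$. Then $C(K)$ is infinite, by Hensel's Lemma.

\begin{lem}\label{L:coordinate}
There exist a simple function $u\in F_1$ and a polynomial $H\in k\ps[u,Z]$ with $H\equiv Z\bmod s$ such that $F_1\simeq K(u)[Z]/(H)$ over $K(u)$.
\end{lem}
\begin{proof}
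Let $q\in C(K)$, and let $V$ be the space of functions with a pole of order at most $2\mathfrak g+2$ at $q$ and no other pole, where $\mathfrak g$ is the genus of $C$. Let $q'\neq q$ be a geometric point. By the Riemann--Roch Theorem, the condition that $u-u(q')$ vanishes to order at least $3$ at $q'$ has codimension $2$ in $V\otimes\ovl K$. Hence a general element $u\in V$ is simple.

Write $F_1=K(u)(\alpha)$, and let $H\in K[u,Z]$ be irreducible with $H(u,\alpha)=0$. Choose a point of $C(K)$ at which $u$ and $\alpha$ are regular and $\frac{\partial H}{\partial Z}(u,\alpha)$ does not vanish. After subtracting constants from $u$ and $\alpha$ and scaling $H$, we have $H=Z+cu+\dots$, with $c\in K$ and the other terms of total degree at least $2$. For $e$ large, $s^{-e}H(s^{2e}u,s^eZ)$ has coefficients in $k\ps$ and is congruent to $Z$ modulo $s$. It remains to replace $u$ by $s^{-2e}u$.
\end{proof}

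We fix $u$ and $H$ as in Lemma \ref{L:coordinate}, the curve $E$ as in Lemma \ref{L:chooseE}, and $r,m,L_j,M_j$ as in Lemma \ref{L:system}. The $j$-th equation of \eqref{E:system} will be tested on a small disc around $u=j$, with coordinate
$$u_j=s^{-3}(u-j)\,.$$
Choose $e_1,\dots,e_m\in\qq[u]$ such that $e_j-1$ is divisible by $(u-j)^8$, and $e_j$ is divisible by $(u-l)^8$ for all $l\in\{1,\dots,m\}$ with $l\neq j$. For $1\leq i\leq r$ set
$$\xi_i=\sum_{j=1}^me_j\cdot(2L_{ji}u_j+M_{ji})\ \in\qq(s)[u]\,.$$
Let $d\geq4$ be even and larger than the degrees of all $\xi_i$. Let $K_0\subseteq K$ be a finitely generated subfield which contains $s$ and over which $C$ and $u$ are defined. Since $k\ps$ is uncountable, it contains $rd$ elements $\varepsilon_{il}$ which are algebraically independent over $K_0$. We set
$$x_i=s^6\xi_i+s^8\Big(u^d+\sum_{l=0}^{d-1}\varepsilon_{il}u^l\Big)\,.$$
Proposition \ref{P:MW} applies to these polynomials. Let $F'=F_1(y_1,\dots,y_r)$ and $Q_1,\dots,Q_r$ be as there. Let $\iota$ be the $F_1$-automorphism of $F'$ that changes the signs of all $y_i$. \emph{We define $F$ to be the fixed field of $\iota$.} The group
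$$G=\{P\in E(F')\mid\iota P=-P\}$$
is the group of $F$-rational points of the quadratic twist $E'$ of $E_F$ by $F'/F$. Since $\iota Q_i=-Q_i$, Proposition \ref{P:MW} gives
\begin{equation}\label{E:G}
G=E(K)[2]+\zz Q_1+\dots+\zz Q_r\,.
\end{equation}

Now fix a computably enumerable set $D\subseteq\zz$, with polynomials $a_j,b_j$ as in Lemma \ref{L:system}. Note that $F$ and $E'$ do not depend on $D$. We set
\begin{align*}
f&=\prod_{j=1}^m\frac{s+s^2u_j}{1+s^2u_j}\,,\qquad\qquad
\sigma=\prod_{i=1}^r\frac{1+y_i}2-\prod_{i=1}^r\frac{1-y_i}2\,,\\
c(T)&=-s+\sum_{j=1}^me_j\cdot\Big(u_j^2+\sigma^2\big(2a_j(T)u_j+b_j(T)\big)\Big)\,.
\end{align*}
As $\iota\sigma=-\sigma$, we have $c(T)\in F[T]$. As $\theta$ is odd, for every $t\in\zz$ we obtain a rational function
$$g_t=s^{-6}\sigma\,\theta+c(t)\ \in F(E')\,.$$
We shall study the conic $Y^2-fZ^2=g_t(P)$ for $P\in G$. The element $f$ confines the local conditions to our discs. Over each disc the cover $F'/F_1$ splits into $2^r$ sheets, and $\sigma$ singles out the two on which the test is made.

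For $1\leq j\leq m$, let
$$\mc U_j=\{w\in\mc W(F')\mid w(u-j)\geq1\}\,.$$
These sets are pairwise disjoint. For $w\in\mc U_j$ we have $w(u)\geq0$ and $w(u_j)\geq-2$.

\begin{lem}\label{L:f}
Let $w\in\mc W(F')$. If $w$ lies in none of the sets $\mc U_j$, then $f\in1+\mfm_w$. If $w(u_j)\geq0$ for some $j$, then $f\in s(1+\mfm_w)$.
\end{lem}
\begin{proof}
If $w\notin\mc U_j$, then $w(s^2u_j)<0$, so the $j$-th factor of $f$ lies in $1+\mfm_w$. If $w(u_j)\geq0$, then this factor lies in $s(1+\mfm_w)$, and $w\notin\mc U_l$ for all $l\neq j$.
\end{proof}

In the next two statements, we consider $t\in\zz$ and a point $P=R+\sum_in_iQ_i\in G$, where $2R=O$ and $n\in\zz^r$. We abbreviate
$$\lambda_j=L_j(n)+a_j(t)\,,\qquad\mu_j=M_j(n)+b_j(t)\,.$$

\begin{lem}\label{L:congruence}
Let $w\in\mc U_j$. There are $\eta_i\in\{\pm1\}$ with $y_i\equiv\eta_i\bmod s^4$. Set $\eta=\eta_1$ if all $\eta_i$ are equal, and $\eta=0$ otherwise. Then $g_t$ is regular at $P$, and
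$$g_t(P)\equiv u_j^2+\eta^2(2\lambda_ju_j+\mu_j)-s\mod s^2\,.$$
\end{lem}
\begin{proof}
Let $h_1,\dots,h_m\in\zz[U]$ have degree at most $2$. Then $w(h_l(u_l))\geq-6$ for all $l$. As $e_j\equiv1$ and $e_l\equiv0\bmod s^8$ for $l\neq j$, we obtain
\begin{equation}\label{E:interpolation}
\sum_{l=1}^me_l\,h_l(u_l)\equiv h_j(u_j)\mod s^2\,.
\end{equation}
In particular $s^{-6}x_i\equiv2L_{ji}u_j+M_{ji}\bmod s^2$, whereby $w(x_i)\geq4$. Lemma \ref{L:log} provides the signs $\eta_i$ and shows that $\theta(P)\equiv\sum_i\eta_in_ix_i\bmod s^8$. Furthermore $\sigma\equiv\eta\bmod s^4$, and $\eta\eta_i=\eta^2$ for all $i$. Hence $\sigma\theta(P)\equiv\eta^2\sum_in_ix_i\bmod s^8$, and so
$$s^{-6}\sigma\theta(P)\equiv\eta^2\big(2L_j(n)u_j+M_j(n)\big)\mod s^2\,.$$
From \eqref{E:interpolation}, together with $\sigma^2\equiv\eta^2\bmod s^4$ and $w(u_j)\geq-2$, we also get
$$c(t)\equiv-s+u_j^2+\eta^2\big(2a_j(t)u_j+b_j(t)\big)\mod s^2\,.$$
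The statement is the sum of the last two congruences.
\end{proof}

\begin{prop}\label{P:criterion}
We have $\sigma\neq0$ and $g_t(P)\in F^\times$. The equation $Y^2-fZ^2=g_t(P)$ is solvable in $F$ if and only if $\mu_j=\lambda_j^2$ for all $j$, that is, if and only if $n$ satisfies \eqref{E:system}.
\end{prop}
\begin{proof}
Fix $j$, and embed $K(u)$ into $k(U)\ls$ by $u\mapsto j+s^3U$. By Hensel's Lemma, $H(j+s^3U,Z)$ has a root in $k(U)\ps$, so the embedding extends to $F_1$. By \eqref{E:interpolation}, the image of $p(x_i)$ is congruent to $1$ modulo $s$. Since $[F':F_1]=2^r$, we can extend the embedding to $F'$ in such a way that all $y_i$ are congruent to $1$ modulo $s$. This yields a valuation $w_j\in\mc U_j$ for which $\eta=1$, and $u_j$ is mapped to $U$. Hence $\sigma$ is a unit for $w_j$. By Lemma \ref{L:congruence}, $g_t(P)$ is a unit with residue $U^2+2\lambda_jU+\mu_j$. This proves the first assertion.

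Assume that the equation is solvable in $F$. By Lemma \ref{L:f}, the image of $f/s$ in $k(U)\ls$ is a square. By Lemma \ref{L:norms}~$(b)$, the polynomial $U^2+2\lambda_jU+\mu_j$ is then a square in $k(U)$, whereby $\mu_j=\lambda_j^2$. This holds for every $j$.

Assume conversely that $\mu_j=\lambda_j^2$ for all $j$. By Theorem \ref{T:LGP}, it suffices to solve the equation in $F_w$ for an arbitrary $w\in\mc W(F)$. We extend $w$ to $F'$. If $w$ lies in none of the sets $\mc U_j$, then $f$ is a square in $F_w$, by Lemma \ref{L:f}, and we are done. Suppose that $w\in\mc U_j$. Then Lemma \ref{L:congruence} gives
$$g_t(P)\equiv h^2-s\mod s^2\,,\qquad\text{where }h=u_j+\eta^2\lambda_j\in F\,.$$
If $w(u_j)<0$, then $g_t(P)\in h^2(1+\mfm_w)$ is a square in $F_w$. If $w(u_j)\geq0$, then $f/s$ is a square in $F_w$, by Lemma \ref{L:f}, and Lemma \ref{L:norms}~$(a)$ applies.
\end{proof}

The elliptic curve and the conic together involve four unknowns. The coordinate $y$ can be eliminated without creating unwanted solutions.

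\begin{thm}\label{T:three}
The set $D$ is represented over $F$ by the polynomial
$$\Phi(T,X,Y,Z)=B(X)\big(Y^2-fZ^2-c(T)\big)^2-s^{-12}\sigma^2A(X)\,.$$
\end{thm}
\begin{proof}
Let $t\in D$, let $n$ be a solution of \eqref{E:system}, and set $P=\sum_in_iQ_i$. Then $n_i\neq0$ for some $i$. The automorphism which changes the sign of $y_i$ only sends $P$ to $P-2n_iQ_i$, and $Q_i$ is not a torsion point. Hence $P\neq O$. By Proposition \ref{P:criterion}, there are $Y,Z\in F$ with $Y^2-fZ^2-c(t)=s^{-6}\sigma\theta(P)$. Squaring this equation gives $\Phi(t,x(P),Y,Z)=0$.

Conversely, let $t\in\zz$ and $x,Y,Z\in F$ with $\Phi(t,x,Y,Z)=0$. Set $\beta=Y^2-fZ^2-c(t)$. Since $\sigma\neq0$ and $A,B$ are coprime, we have $B(x)\neq0$ and $(s^6\beta/\sigma)^2=A(x)/B(x)$. We claim that $\beta=s^{-6}\sigma\theta(P)$ for some $P\in G$.

If $A(x)=0$, then $\beta=0$ and we take $P=O$. Otherwise the rational function $p\rho^2$ has neither a zero nor a pole at $x$. It has odd order at each root of $p$. So $p(x)\neq0$, and $\rho$ has neither a zero nor a pole at $x$. The element $y=s^6\beta/(\sigma\rho(x))$ of $F'$ satisfies $y^2=p(x)$ and $\iota y=-y$. Hence $P=(x,y)$ is as claimed.

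Thus $Y^2-fZ^2=g_t(P)$. By \eqref{E:G} and Proposition \ref{P:criterion}, the system \eqref{E:system} has a solution in $\zz^r$. Therefore $t\in D$.
\end{proof}

\begin{cor}\label{C:surfaces}
Let $k$ be a field of characteristic $0$, let $F_1/k\ls$ be a function field in one variable, and let $F/F_1$ be the finite extension constructed above.
\begin{enumerate}[$(a)$]
\item There is a finitely generated subfield $F_0\subseteq F$ such that no algorithm decides whether a smooth projective geometrically irreducible surface over $F_0$ has an $F$-rational point, even if one admits only conic bundles over $E'$.
\item There is a finitely generated subfield of $F_1$ such that no algorithm decides whether a smooth projective geometrically irreducible variety of dimension $2[F:F_1]$ over this subfield has an $F_1$-rational point.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $D$ undecidable. Let $F_0$ be generated by $s$, $f$, $\sigma^2$ and the coefficients of $c(T)$. As $F'=F(\sigma)$, the curve $E'$ and all functions $g_t$ are defined over $F_0$. Consider the smooth conic bundle $Y^2-fZ^2=g_tW^2$ over the open subset of $E'$ on which $g_t$ is invertible. By resolution of singularities of surfaces, which is effective, we compute from $t$ a smooth projective surface $S_t\to E'$ over $F_0$ which extends this bundle. By Proposition \ref{P:criterion}, the open subset contains $E'(F)=G$, and $S_t(F)\neq\emptyset$ if and only if $t\in D$. This shows $(a)$.

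For $(b)$, take the Weil restriction of $(S_t)_F$ to $F_1$. Having fixed a basis of $F/F_1$, one can compute it over the subfield generated by the structure constants of the basis and by the coordinates of the generators of $F_0$.
\end{proof}

\begin{rem}\label{R:coefficients}
Uncomputable coefficients can make Hilbert's 10th Problem undecidable for trivial reasons; see the example at the end of \cite[Section 8]{BDD}. This is not what happens here. For $F_1=\cc\ls(u)$ we may take $K_0=\qq(s)$, and for the $\varepsilon_{il}$ the power series $\exp(s),\exp(s^2),\dots,\exp(s^{rd})$, which are algebraically independent over $\cc(s)$ by \cite{Ax71}. Then $F_0$ lies in a finite extension of the field generated by $s$, $u$ and these series. The valuation and the leading coefficient of a nonzero polynomial over $\qq$ in $s$ and these series can be computed. By \cite{Pas89}, the full first-order theory of $\cc\ls$ with these constants is therefore decidable.
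\end{rem}

\section{Equations in two unknowns}\label{S:two}

Let $k$ be algebraically closed of characteristic $0$, let $K=k\ls$, and let $F/K$ be a function field in one variable. Replacing $K$ by its algebraic closure in $F$, we assume that $F=K(C)$ for a smooth projective geometrically irreducible curve $C$. The \emph{height} of an element of $F$ is the degree of its divisor of poles.

We will show that, in a one-parameter family of curves, the fibres over integers which have a rational point have one of bounded height. This turns solvability in $F$ into a first-order condition over $K$, to which the following lemma applies.

\begin{lem}\label{L:definable}
If a subset of $K$ is definable in the field $K$ with parameters, then its intersection with $k$ is finite or cofinite in $k$.
\end{lem}
\begin{proof}
By the quantifier elimination of \cite{Pas89}, there are nonzero polynomials $h_1,\dots,h_l\in K[T]$ such that membership of $t$ in the set is a Boolean combination of conditions on the valuations of the $h_i(t)$ and of conditions, definable in $k$, on their leading coefficients. For all but finitely many $t\in k$, these valuations are constant and these leading coefficients are polynomial functions of $t$. A definable subset of $k$ is finite or cofinite.
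\end{proof}

For curves of genus $1$, the height bound depends on the next theorem. It follows from \cite[Theorem 1.1]{CT13} together with \cite[Th\'eor\`eme 5.2]{And96}; see \cite{Cad13}.

\begin{thm}[Andr\'e, Cadoret, Tamagawa]\label{T:CT}
Let $S$ be a smooth geometrically irreducible curve over a finitely generated field of characteristic $0$, and let $\mc Y\to S$ be a smooth projective morphism with geometrically connected fibres. For every $e\in\nat$, there are only finitely many closed points of $S$ of degree at most $e$ over which the geometric fibre has larger Picard number than the geometric generic fibre.
\end{thm}

We consider the following situation. Let $S$ be a smooth geometrically irreducible affine curve over $K$ with a non-constant morphism $\tau:S\to\af^1$. Let $\mc Y\to C\times S$ be a surjective morphism with geometrically connected generic fibre such that $\mc Y\to S$ is smooth and projective of relative dimension $2$. Let $\mc H$ be an ample line bundle on $\mc Y$. For $b\in S(K)$, let $X_b$ denote the generic fibre of $\mc Y_b\to C$. This is a curve over $F$, whose $F$-rational points correspond to the sections of $\mc Y_b\to C$. By the \emph{degree} of such a point we mean the degree of $\mc H$ on the section.

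\begin{prop}\label{P:bounded}
Let $M\in\nat$. There is $h\in\nat$ such that, for all but finitely many $b\in S(K)$ with $\tau(b)\in\zz$, either all points of $X_b(F)$ have degree at most $h$, or more than $M$ of them do.
\end{prop}
\begin{proof}
We may shrink $S$ whenever convenient. In particular, we assume that the curves $X_b$ are geometrically connected of constant genus $\gamma$. We write $\kappa$ for the canonical class of $\mc Y_b$ and $\varphi$ for the numerical class of a geometric fibre of $\mc Y_b\to C$. Below, \emph{bounded} means bounded independently of $b$.

\smallskip
Suppose first that $\gamma\geq2$. We bound the degrees of all sections over $\ovl K$. For this purpose we may replace $C$ by a finite cover, and $\mc Y$ by a resolution of its pullback, to assume that $C$ has genus $q\geq2$. Then $\mc Y_b$ is not uniruled, so it has non-negative Kodaira dimension. For a section $\Delta$, the logarithmic Miyaoka--Yau inequality \cite{Miy84} reads $(\kappa+\Delta)^2\leq3(c_2(\mc Y_b)+2q-2)$. By adjunction, this gives
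$$\kappa\cdot\Delta\leq3c_2(\mc Y_b)-\kappa^2+4(q-1)\,,$$
and the right-hand side does not depend on $b$. Since $\kappa\cdot\varphi>0$, there are $e,e'\in\nat$ such that $e\kappa+e'\varphi-\mc H$ is the class of an effective divisor on the generic fibre of $\mc Y\to S$, and hence on all fibres. The components of this divisor have bounded degree, and any other section satisfies $\mc H\cdot\Delta\leq e\kappa\cdot\Delta+e'$.

\smallskip
Suppose from now on that $\gamma\leq1$. Let $N$ be the lattice of numerical divisor classes on the geometric generic fibre of $\mc Y\to S$, and let $N^\vee\subseteq N\otimes\qq$ be its dual for the intersection form. There is a connected finite \'etale cover $S'\to S$, of degree $e$ say, such that all classes in $N$ come from line bundles on $\mc Y_{S'}$. For $b\in S(K)$ we choose $b'\in S'(\ovl K)$ above $b$. Specialisation at $b'$ embeds $N$ isometrically into $\ovl N_b=\Num((\mc Y_b)_{\ovl K})$, preserving the classes $\mc H$, $\kappa$ and $\varphi$.

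Our data are defined over a finitely generated field, and over this field the points $b$ with $\tau(b)\in\zz$ have degree at most $\deg\tau$. By Theorem \ref{T:CT}, after discarding finitely many of them, $N$ has finite index in $\ovl N_b$. Hence $N\subseteq\ovl N_b\subseteq N^\vee$.

Let $N_b\subseteq\ovl N_b$ be the group of classes of line bundles on $\mc Y_b$ defined over $K$. We claim that only finitely many subgroups of $N^\vee$ occur as $N_b$. There are finitely many possibilities for $\ovl N_b$. The Galois group of $K$ acts on $\ovl N_b$ by isometries fixing $\mc H$, and these form a finite group by the Hodge Index Theorem. So there are finitely many possibilities for the subgroup $I_b$ of invariant classes. For $\lambda\in I_b$, the class $[N^\vee:N]\lambda$ comes from a line bundle over $K(b')$. Taking its norm to $K$, we find that
$$e!\,[N^\vee:N]\,I_b\subseteq N_b\subseteq I_b\,.$$
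This proves the claim.

We need only consider those $b$ for which $X_b(F)\neq\emptyset$. By the claim, we can then choose, within a fixed finite subset of $N^\vee$, a class $\lambda_b\in N_b$ with $\lambda_b\cdot\varphi=1$ and a generating set $\Sigma_b$ of the group $\{\lambda\in N_b\mid\lambda\cdot\varphi=0\}$ with $0\in\Sigma_b=-\Sigma_b$.

Let $\mc L$ be a line bundle on $\mc Y_b$ with $\mc L\cdot\varphi=1$ whose class lies in a given finite subset of $N^\vee$. Let $\mc L(n)$ be its twist by the pullback of a divisor of degree $n$ on $C$. Since $(\kappa-\mc L(n))\cdot\varphi<0$, we have $h^2(\mc L(n))=0$, and the Riemann--Roch Theorem gives
\begin{equation}\label{E:RR}
h^0(\mc L(n))\geq\chi(\mc L)+(2-\gamma)n\,.
\end{equation}
So $\mc L(n)$ has a nonzero global section for some bounded $n$. The horizontal part of its divisor is a section of $\mc Y_b\to C$ of bounded degree. Thus $\mc L|_{X_b}\simeq\mc O(P)$ for a point $P\in X_b(F)$ of bounded degree.

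Let $\gamma=0$, and take $\mc L$ of class $\lambda_b$. A linear system of vertical divisors of projective dimension $\delta$ has, over $\ovl K$, a member containing $\delta$ general fibres. Therefore the global sections of $\mc L(n)$ which vanish along a given section of $\mc Y_b\to C$ form a subspace of dimension at most $n+O(1)$. By \eqref{E:RR}, for a suitable bounded $n$ all these subspaces are proper. They cover $H^0(\mc L(n))$ and $K$ is infinite, so $X_b(F)$ has infinitely many points of bounded degree.

Let $\gamma=1$. For $l\in\nat$, let $\mc A_l$ be the set of those $P\in X_b(F)$ for which $\mc O(P)$ is the restriction of a line bundle on $\mc Y_b$ whose class is the sum of $\lambda_b$ and $l$ elements of $\Sigma_b$. These sets are non-empty and increasing, and their union is $X_b(F)$. The points of $\mc A_M$ have bounded degree. Moreover $\mc A_{l+1}=\mc A_l+\mc B$, where $\mc B\subseteq\Pic^0(X_b)$ consists of the restrictions of the line bundles with class in $\Sigma_b$. Hence the sequence is constant from the first $l$ with $\mc A_{l+1}=\mc A_l$ onwards. So either $\mc A_M=X_b(F)$, or $\mc A_M$ has more than $M$ elements.
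\end{proof}

\begin{cor}\label{C:bounded}
Let $V\subseteq\af^3_F$ be a locally closed subvariety of dimension at most $2$. Denote by $V_t$ the fibre of the first coordinate $T$ over $t$. There is $h\in\nat$ such that, for all $t\in\zz$ with $V_t(F)\neq\emptyset$, the set $V_t(F)$ contains a point whose coordinates have height at most $h$.
\end{cor}
\begin{proof}
Finitely many values of $t$ can always be ignored. By Noetherian induction we may assume that $V$ is irreducible, and we may replace $V$ by a dense open subset whenever convenient. We may further assume that $V_t(F)\neq\emptyset$ for infinitely many $t\in\zz$.

Let $S$ be the normalisation of $\af^1_K$ in the algebraic closure of $K(T)$ in $F(V)$, with its morphism $\tau$ to $\af^1_K$. Let $\mc Z$ be the normalisation of $C\times\af^1$ in the algebraic closure of $F(T)$ in $F(V)$. Then $\mc Z$ is finite over $C\times S$, of degree $e$ say. All but finitely many geometric fibres of $\mc Z\to S$ are smooth connected curves of degree $e$ over $C$.

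After shrinking $V$, a point of $V_t(F)$ induces a section of $\mc Z\to C$ lying over $t$. This section is contained in the fibre over a point $b\in S(K)$ with $\tau(b)=t$. As this happens for infinitely many $t$, the curve $S$ is geometrically irreducible and $e=1$. So $K(C\times S)$ is algebraically closed in $F(V)$.

If $\dim V=1$, then the coordinates on $V$ are rational functions on $C\times S$, and their restrictions to the curves $C\times\{b\}$ have bounded height.

If $\dim V=2$, then after shrinking $S$ the field $F(V)$ has a model $\mc Y\to C\times S$ as in Proposition \ref{P:bounded}. We write the coordinates as quotients of global sections of a power of $\mc H$. We may assume that $V$ is an open subset of the generic fibre of $\mc Y\to C$ on which the denominators do not vanish. Then the heights of the coordinates of a point of $X_b(F)$ lying in $V$ are bounded in terms of its degree. There is $M\in\nat$ such that, for all but finitely many $b$, at most $M$ points of $X_b$ lie outside $V$. Now the statement follows from Proposition \ref{P:bounded}.
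\end{proof}

\begin{thm}\label{T:two}
Let $k$ be algebraically closed of characteristic $0$, let $F/k\ls$ be a function field in one variable, and let $\Phi\in F[T,X,Y]$. Then the set
$$D=\{t\in\zz\mid\exists x,y\in F:\Phi(t,x,y)=0\}$$
is finite or cofinite in $\zz$.
\end{thm}
\begin{proof}
We may assume that $\Phi\neq0$. Apply Corollary \ref{C:bounded} to the zero set of $\Phi$ to obtain a bound $h$. By the Riemann--Roch Theorem, there is a finite-dimensional $K$-subspace $W\subseteq F$ such that every element of height at most $h$ is a quotient of two elements of $W$. Hence an integer $t$ lies in $D$ if and only if
$$\Phi(t,w_1/w_2,w_3/w_4)=0\quad\text{for some }w_1,\dots,w_4\in W\text{ with }w_2w_4\neq0\,.$$
After clearing denominators and choosing bases over $K$, this becomes a first-order condition on $t\in K$, with parameters in $K$. We conclude by Lemma \ref{L:definable}.
\end{proof}

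\end{document}
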